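\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bm}{\mathbf m}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\wy}{\widehat y}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Non-commutative paths, mutations and Pad\'e remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Kedem attached to each Motzkin path a model of paths with
non-commutative weights, and connected these models by mutations. Their main
theorem expresses the mutated weights as Laurent monomials in the
quasi-Wronskians of one sequence, whose terms are in turn positive Laurent
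polynomials in the weights. We give a short proof, based on one three-term
relation between Pad\'e denominators. The partition functions of all the models
are remainders in the same Pad\'e table, so no continued fraction has to be
mutated. The proof uses neither the non-commutative Stieltjes formula nor the
calculus of quasi-determinants. We also prove that all the inverses in the
theorem exist for generic weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Non-commutative paths and positivity}
The solutions of the $A_r$ $Q$-system count weighted paths. There is one path
model for each set of initial data, and these sets are indexed by Motzkin paths
\cite{DK0}. In \cite{DK}, Di Francesco and Kedem extended the models and their
mutations to non-commuting weights. Their main result solves the evolution of
the weights in terms of quasi-Wronskians \cite[Theorem 3.33]{DK}. It comes with
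a discrete Hirota equation and a positivity statement
\cite[Theorems 3.27 and 3.36]{DK}. We prove all three, as Theorem~\ref{main}
below.

The original proof, reviewed in \cite{DF}, has four stages. Four rearrangement
identities describe the effect of a mutation on a continued fraction. They lead
to the ascending Motzkin path, where the weights are given by the Stieltjes
formula of \cite{GKLLRT}. The Hirota equation is derived from the heredity,
homological and Pl\"ucker relations of \cite{GGRW}. Finally, the formula for the
weights is checked against the mutation rule. We keep the last stage, in a
shorter form, and replace the other three.

\subsection{The Pad\'e table}
Our tool is classical. Relations between neighbouring Pad\'e denominators go
back to Frobenius \cite{Fr}, and the non-commutative quotient-difference
algorithm to Wynn \cite{Wy}. Their connection with the non-commutative discrete
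Toda equation is known \cite{Do,Li}. In particular, the two cases of our
relation \eqref{key} are the Christoffel and Geronimus transformations of
\cite[Section 3]{Li}. We prove both by one linear argument.

The closest work on the weights is Gekhtman's solution of the inverse moment
problem for non-Abelian Coxeter double Bruhat cells \cite{Ge}, which extends
\cite{GSV}. Using planar networks for a generic block matrix and for its
inverse, he shows that the factorization parameters are monomials in corner
quasi-determinants of Hankel matrices. That theorem uses other coordinates and
does not concern the mutation rule. We need to solve an inverse problem only at
the flat Motzkin path, where it is enough to look at a shortest path. This step
is a non-commutative form of the path interpretation of Laurent biorthogonal
polynomials \cite{Ka}, in the manner of Flajolet and Viennot \cite{Fl,Vi}.

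What we add is the identification of the partition functions of \cite{DK}, for
every Motzkin path, with the Pad\'e remainders along that path
(Lemma~\ref{remainders}). It rests on a uniform expression \eqref{Y} for the
weights, which also reduces a mutation to the identity
$c^{-1}-d^{-1}=c^{-1}(d-c)d^{-1}$.

\subsection{Example: the case $r=1$}
There are three weights, and the associated sequence obeys
$R_{n+1}-(y_1+y_2+y_3)R_n+CR_{n-1}=0$ with $C=y_3y_1$. Put
$c_n=R_nR_{n-1}^{-1}$. Then $c_{n+1}+Cc_n^{-1}$ is independent of $n$, so that
\[
c_{n+2}-c_{n+1}=C(c_n^{-1}-c_{n+1}^{-1}).
\]
The mutation rule \eqref{mut} acts by
\[
\bigl(c_n,\ c_{n+1}-c_n,\ Cc_n^{-1}\bigr)\longmapsto
\bigl(c_{n+1},\ C(c_n^{-1}-c_{n+1}^{-1}),\ Cc_{n+1}^{-1}\bigr),
\]
and therefore just increases $n$ by one. For $n=1$ the triple on the left is
$(y_1,y_2,y_3)$, so this solves the evolution. Now $1-tc_n$ is a Pad\'e
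denominator of degree one. For general $r$, the role of $c_n$ is played by the
top coefficients of the denominators of higher degree.

\subsection{Plan of the paper}
Section~\ref{models} gives the definitions and states the theorem.
Section~\ref{pade} proves the three-term relation and the Hirota equation.
Section~\ref{weights} computes the weights, and Section~\ref{partition} the
partition functions. These sections use only linear algebra over a skew field.
Section~\ref{generic} shows that the quasi-Wronskians of generic weights are
invertible, a point left implicit in \cite{DK}.

\section{Non-commutative path models}\label{models}

Throughout, $\cA$ is a skew field, $t$ is a central variable and $r\ge1$. A
\emph{Motzkin path} is a vector $\bm=(m_1,\dots,m_r)\in\Z^r$ with
$|m_{i+1}-m_i|\le1$. We set $m_0=m_1-1$ and $m_{r+1}=m_r$. The flat path
$(0,\dots,0)$ is denoted by $\bzero$. The objects in this section are those of
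\cite{DK}.

\subsection{Continued fractions and graphs}
Fix $\bm$ and non-zero weights $y_1,\dots,y_{2r+1}\in\cA$. Put
$\wy_{2r+1}=ty_{2r+1}$ and, for $1\le i\le r$,\footnote{In \cite[(3.1)]{DK} the
cases are printed in terms of $m_i-m_{i-1}$. Definition 2.1, the examples and
the mutation computations there use $m_{i+1}-m_i$, as we do.}
\[
(\wy_{2i-1},\wy_{2i})=
\begin{cases}
(ty_{2i-1}+ty_{2i},\ t^2y_{2i+1}y_{2i}) & \text{if } m_{i+1}=m_i+1,\\
(ty_{2i-1},\ ty_{2i}) & \text{if } m_{i+1}=m_i,\\
(ty_{2i-1}-y_{2i+1}^{-1}y_{2i},\ y_{2i+1}^{-1}y_{2i}) & \text{if } m_{i+1}=m_i-1.
\end{cases}
\]
The continued fraction $F_\bm$ is defined by
\[
J_{r+1}=(1-\wy_{2r+1})^{-1},\qquad
J_i=(1-\wy_{2i-1}-J_{i+1}\wy_{2i})^{-1},\qquad F_\bm=1+tJ_1y_1 .
\]
Since $t$ divides $\wy_{2i-1}+\wy_{2i}$, each $J_i$ lies in $1+t\cA[[t]]$.

The graph $\Gamma_\bm$ of \cite[Appendix A]{DK} is, after relabelling, the
following. It has vertices $i$ and $\bar\imath$ for $1\le i\le r+1$, and root
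$1$. Put $\pi(i)=\bar\imath$ if $m_i=m_{i-1}+1$, and $\pi(i)=i$ otherwise. The
edges are:
\begin{itemize}
\item for $i\le r+1$, an ascent $i\to\bar\imath$ of weight $1$ and a descent
$\bar\imath\to i$ of weight $ty_{2i-1}$;
\item for $i\le r$, an ascent $\pi(i)\to i+1$ of weight $1$ and a descent
$i+1\to\pi(i)$ of weight $ty_{2i}$;
\item recursively, if $m_i=m_{i-1}-1$, a descent $i+1\to v$ of weight
$y_{2i}y_{2i-1}^{-1}w$ for each descent $i\to v$ of weight $w$.
\end{itemize}
Weights are multiplied from left to right along a path. The ascents form a
tree, so only finitely many paths have a given number of descents.

\subsection{Mutations}
For $1\le i\le r$, the mutation $\mu_i$ increases $m_i$ by one. It is allowed
when $m_{i-1}=m_i\le m_{i+1}$, the equality being waived for $i=1$. With
$s=y_{2i-1}+y_{2i}$, the new weights are
\begin{equation}\label{mut}
\begin{gathered}
y'_{2i-1}=s,\qquad y'_{2i}=y_{2i+1}y_{2i}s^{-1},\qquad
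y'_{2i+1}=y_{2i+1}y_{2i-1}s^{-1},\\
y'_{2i+2}=y_{2i+2}y_{2i-1}s^{-1}\quad\text{if $i<r$ and $m_{i+1}=m_i$.}
\end{gathered}
\end{equation}
The remaining weights do not change.

\subsection{Quasi-Wronskians and the main theorem}
For a sequence $(R_k)_{k\in\Z}$ in $\cA$, let
$H_{i,n}=(R_{n+i+1-a-b})_{1\le a,b\le i}$. The \emph{quasi-Wronskian}
$\Delta_{i,n}$ is the $(1,1)$ quasi-determinant of this matrix, that is, a Schur
complement. Thus $\Delta_{1,n}=R_n$ and
\begin{equation}\label{schur}
\Delta_{i+1,n}=R_{n+i}-\xi\,H_{i,n-1}^{-1}\,\zeta,\qquad\text{where}\quad
H_{i+1,n}=\begin{pmatrix}R_{n+i}&\xi\\ \zeta&H_{i,n-1}\end{pmatrix}.
\end{equation}
Put $C_{0,n}=1$, $D_{0,n}=0$, and define the Laurent monomials
\begin{equation}\label{CD}
C_{i,n}=\Delta_{i,n}\Delta_{i,n-1}^{-1}C_{i-1,n-1},\qquad
D_{i,n}=\Delta_{i+1,n}\Delta_{i,n}^{-1}\qquad(i\ge1).
\end{equation}

Now choose non-zero weights $y_1,\dots,y_{2r+1}$ at the flat path, and any
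$R_0\ne0$. Define $R_k$ for $k\ge0$ by $F_\bzero=\sum_k t^kR_kR_0^{-1}$. As in
\cite{DK}, the sequence is extended to $k<0$ by its linear recursion of order
$r+1$, which we derive in Section~\ref{flatsec}. The $\Delta_{i,n}$ with
$i\le r+1$ are all defined and invertible exactly when
\begin{equation}\label{H}
H_{i,n}\text{ is invertible for all } 1\le i\le r+1,\ n\in\Z .
\end{equation}

\begin{thm}\label{main}
Condition \eqref{H} holds in the setting of \cite{DK}, where the $y_j$ are the
generators of a free skew field of characteristic zero. In any skew field,
\eqref{H} implies the following.

\smallskip\noindent
{\rm(a)} We have $\Delta_{r+2,n}=0$ and, for $1\le i\le r+1$ and $n\in\Z$,
\begin{equation}\label{hirota}
\Delta_{i+1,n}=\Delta_{i,n+1}
-\Delta_{i,n}\bigl(\Delta_{i,n-1}^{-1}-\Delta_{i-1,n}^{-1}\bigr)\Delta_{i,n},
\end{equation}
where $\Delta_{0,n}^{-1}$ means $0$.

\smallskip\noindent
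{\rm(b)} Every Motzkin path $\bm$ with non-negative entries is reached from
$\bzero$ by allowed mutations. Along any such route the rule \eqref{mut} is
defined, and it produces the weights
\begin{equation}\label{formula}
y_{2i-1}(\bm)=C_{i,m_i+1}C_{i-1,m_{i-1}+1}^{-1},\qquad
y_{2i}(\bm)=A_i\,D_{i,m_i+1}\,B_i .
\end{equation}
Here $A_i=C_{i+1,m_{i+1}+1}C_{i+1,m_i+1}^{-1}$ if $m_{i+1}=m_i-1$, and $A_i=1$
otherwise. Likewise $B_i=C_{i-1,m_i+1}C_{i-1,m_{i-1}+1}^{-1}$ if
$m_{i-1}=m_i+1$, and $B_i=1$ otherwise.

\smallskip\noindent
{\rm(c)} With these weights,
\begin{equation}\label{series}
F_\bm=\sum_{k\ge0}t^kR_{m_1+k}R_{m_1}^{-1},
\end{equation}
and this is the partition function of paths from the root to itself on
$\Gamma_\bm$. In particular, for $k\ge0$, $R_{m_1+k}R_{m_1}^{-1}$ is a Laurent
polynomial with non-negative integer coefficients in the $y_j(\bm)$, and hence
in the quasi-Wronskians.
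\end{thm}

\section{From Pad\'e to Hirota}\label{pade}

In this section $R$ is any sequence satisfying \eqref{H}. A polynomial
$P=\sum_a\alpha_at^a\in\cA[t]$ acts on sequences by
$(PR)_k=\sum_a\alpha_aR_{k-a}$.

\subsection{The denominators}
Let $0\le i\le r+1$. The rows of $H_{i+1,n}$ list the sequences
$R,tR,\dots,t^iR$ at the places $k=n+i,\dots,n$. The block $H_{i,n-1}$ in
\eqref{schur} is invertible. So there is exactly one way to clear $\xi$ by
adding left multiples of the lower rows to the top row, and it leaves
$\Delta_{i+1,n}$ in the corner. In other words, there is a polynomial $P_{i,n}$
of degree at most $i$, with constant term $1$, such that
\begin{equation}\label{gap}
(P_{i,n}R)_k=0\quad(n\le k<n+i),\qquad (P_{i,n}R)_{n+i}=\Delta_{i+1,n}.
\end{equation}
It is unique in the following sense:
\begin{equation}\label{unique}
\deg Q\le i\ \text{ and }\ (QR)_k=0\ \ (n\le k<n+i)
\quad\Longrightarrow\quad Q=Q(0)P_{i,n}.
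\end{equation}

\subsection{The three-term relation}

\begin{lemma}\label{keylemma}
Let $1\le i\le r+1$. The coefficient of $(-t)^i$ in $P_{i,n}$ is $C_{i,n}$, and
\begin{equation}\label{key}
P_{i,q}=P_{i-1,n+1}-t\,C_{i,q}C_{i-1,n}^{-1}P_{i-1,n}\qquad(q=n,\ n+1).
\end{equation}
Moreover,
\begin{equation}\label{twoD}
D_{i,n}=(C_{i,n+1}-C_{i,n})C_{i-1,n}^{-1},\qquad
D_{i-1,n}=C_{i,n}(C_{i-1,n-1}^{-1}-C_{i-1,n}^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Both $P_{i-1,n+1}R$ and $P_{i,q}R$ vanish for $n<k<n+i$. So the polynomial
$Q=t^{-1}(P_{i-1,n+1}-P_{i,q})$ has degree at most $i-1$, and $QR$ vanishes for
$n\le k<n+i-1$. By \eqref{unique},
\[
P_{i,q}=P_{i-1,n+1}-t\lambda_qP_{i-1,n}
\]
for some $\lambda_q\in\cA$. Apply this to $R$ and read the term $k=n+i$:
\[
0=\Delta_{i,n+1}-\lambda_{n+1}\Delta_{i,n},\qquad
\Delta_{i+1,n}=\Delta_{i,n+1}-\lambda_n\Delta_{i,n}.
\]
Hence $\lambda_{n+1}=\Delta_{i,n+1}\Delta_{i,n}^{-1}$ and
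$D_{i,n}=\lambda_{n+1}-\lambda_n$. If $c_{i,n}$ is the coefficient of $(-t)^i$
in $P_{i,n}$, then $c_{0,n}=1$ and $c_{i,q}=\lambda_qc_{i-1,n}$. For $q=n+1$
this is the recursion \eqref{CD}. Thus $c=C$ and
$\lambda_q=C_{i,q}C_{i-1,n}^{-1}$, which proves \eqref{key} and the first
formula in \eqref{twoD}.

The second formula reads $0=0$ for $i=1$. For $j=i-1\ge1$, definition
\eqref{CD} gives
\[
D_{j,n}\,C_{j,n}C_{j-1,n-1}^{-1}=\Delta_{j+1,n}\Delta_{j,n-1}^{-1}
=C_{j+1,n}C_{j,n-1}^{-1}\,D_{j,n-1}.
\]
Inserting the first formula for $D_{j,n-1}$, we get
$D_{j,n}=C_{j+1,n}C_{j,n-1}^{-1}(C_{j,n}-C_{j,n-1})C_{j,n}^{-1}$, as required.
\end{proof}

\begin{cor}\label{hirotacor}
Every sequence satisfying \eqref{H} satisfies \eqref{hirota} for
$1\le i\le r+1$.
\end{cor}

\begin{proof}
Subtract the two formulas \eqref{twoD} and use \eqref{CD}:
\[
D_{i,n}-D_{i-1,n}=\Delta_{i,n+1}\Delta_{i,n}^{-1}-\Delta_{i,n}\Delta_{i,n-1}^{-1}.
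\]
Now multiply on the right by $\Delta_{i,n}$.
\end{proof}

\subsection{Regular sequences}

\begin{defn}
A sequence $R$ is \emph{regular} if it satisfies \eqref{H} and $PR=0$ for some
polynomial $P$ of degree at most $r+1$ with $P(0)=1$.
\end{defn}

For a regular sequence, \eqref{unique} gives $P_{r+1,n}=P$ for all $n$. Hence
\begin{equation}\label{top}
P_{r+1,n}R=0,\qquad \Delta_{r+2,n}=0,\qquad
C_{r+1,n}\text{ is independent of }n.
\end{equation}
Taking $n=r+1$ in \eqref{unique} also shows that $P$ gives the only such
recursion for the half-sequence $R_0,R_1,\dots$. The extension to negative
indices is therefore unambiguous.

\section{The weights}\label{weights}

\subsection{The flat path}\label{flatsec}
Let $R$ be defined by weights $y_j$ at $\bzero$, so that $R_1=y_1R_0$. Consider
paths on $\{1,\dots,r+1\}$ with steps $i\to i+1$, $i\to i$ and $i\to i-1$, of
weights $1$, $ty_{2i-1}$ and $ty_{2i-2}$. Cutting a path at its returns to $i$
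shows that $J_i$ counts the paths from $i$ to $i$ that never go below $i$.

For $k\ge1$, let $t^{k-1}u_i(k)R_1^{-1}$ be the part of degree $k-1$ of the
partition function of paths from $i$ to $1$. Then $u_1(k)=R_k$. Put
$u_0=u_{r+2}=0$ and $y_0=0$. Removing the first step of a path gives, for
$k\ge2$,
\begin{equation}\label{flatrec}
u_i(k)-u_{i+1}(k)=y_{2i-1}u_i(k-1)+y_{2i-2}u_{i-1}(k-1)\qquad(1\le i\le r+1).
\end{equation}
Each side is a triangular system with invertible diagonal, so the solution
extends uniquely to all $k\in\Z$. The case $i=k=1$ gives $u_1(0)=R_0$. We put
$R_k=u_1(k)$ for all $k$.

Solving \eqref{flatrec} for $u_{i+1}$ gives $u_{i+1}=p_iR$, where $p_{-1}=0$,
$p_0=1$ and
\begin{equation}\label{flatpoly}
p_i=(1-ty_{2i-1})p_{i-1}-ty_{2i-2}p_{i-2}
=1+\dots+(-t)^i\,y_{2i-1}\cdots y_3y_1 .
\end{equation}
In particular $p_{r+1}R=0$. This is the linear recursion of order $r+1$
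announced in Section~\ref{models}.

\begin{lemma}\label{flat}
If \eqref{H} holds, then $R$ is regular, $y_{2i-1}=C_{i,1}C_{i-1,1}^{-1}$ and
$y_{2i}=D_{i,1}$.
\end{lemma}

\begin{proof}
Regularity follows from $p_{r+1}R=0$. For $0\le i\le r$, a path from $i+1$ to
$1$ has degree at least $i$, with equality only for the straight descent. Hence
\[
(p_iR)_k=0\quad(1\le k\le i),\qquad (p_iR)_{i+1}=y_{2i}\cdots y_4y_2R_1 .
\]
By \eqref{unique}, $p_i=P_{i,1}$, and this holds for $i=r+1$ as well. Thus
$\Delta_{i+1,1}=y_{2i}\cdots y_2R_1$ by \eqref{gap}, and
$C_{i,1}=y_{2i-1}\cdots y_1$ by \eqref{flatpoly} and Lemma~\ref{keylemma}. Take
ratios of consecutive terms.
\end{proof}

\subsection{Arbitrary Motzkin paths}
Let $R$ be any regular sequence. For $1\le i\le r$ put
$K_{i,n}=C_{i+1,n}^{-1}D_{i,n}C_{i-1,n}$. Then \eqref{twoD} gives
\begin{equation}\label{K}
C_{i+1,n}K_{i,n}=C_{i,n+1}-C_{i,n},\qquad
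K_{i,n}C_{i-1,n}^{-1}=C_{i,n-1}^{-1}-C_{i,n}^{-1}.
\end{equation}
Denote the right-hand sides of \eqref{formula} by $Y_j(\bm)$. They are non-zero.
With $n_i=m_i+1$, they read
\begin{equation}\label{Y}
\begin{aligned}
Y_{2i-1}(\bm)&=C_{i,n_i}C_{i-1,n_{i-1}}^{-1},\\
Y_{2i}(\bm)&=C_{i+1,\min(n_i,n_{i+1})}\,K_{i,n_i}\,C_{i-1,\max(n_{i-1},n_i)}^{-1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{step}
If $\mu_i$ is allowed at $\bm$, the rule \eqref{mut} is defined on $Y(\bm)$ and
sends it to $Y(\mu_i\bm)$.
\end{lemma}

\begin{proof}
The values of $n_0$ and $n_{r+1}$ do not affect \eqref{Y}, because $C_{0,n}$ and
$C_{r+1,n}$ are constant. So we may assume that $n_{i-1}=n_i=n\le n_{i+1}$, and
that only $n_i$ changes. Put $a=C_{i-1,n}$, $b=C_{i+1,n_{i+1}}$, $c=C_{i,n}$ and
$d=C_{i,n+1}$. By \eqref{K}, the triple $(Y_{2i-1},Y_{2i},Y_{2i+1})$ changes by
\[
\bigl(ca^{-1},\ (d-c)a^{-1},\ bc^{-1}\bigr)\longmapsto
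\bigl(da^{-1},\ b(c^{-1}-d^{-1}),\ bd^{-1}\bigr).
\]
This is the first line of \eqref{mut}, with $s=da^{-1}\ne0$.

The index $n_i$ occurs in at most two other weights. In $Y_{2i-2}$ it occurs
through $\min(n_{i-1},n_i)$, which does not change. In $Y_{2i+2}$ it occurs
through $\max(n_i,n_{i+1})$, which changes exactly when $n_{i+1}=n$. In that
case $Y_{2i+2}$ is multiplied on the right by $cd^{-1}=Y_{2i-1}s^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
The sequence is regular by Lemma~\ref{flat}, so (a) follows from
Corollary~\ref{hirotacor} and \eqref{top}. If $\bm\ne\bzero$ has non-negative
entries, lower its leftmost maximal entry $m_i$ by one. The result is a
non-negative Motzkin path at which $\mu_i$ is allowed. By induction, $\bm$ is
reached from $\bzero$. The initial weights are $Y(\bzero)$ by Lemma~\ref{flat},
and (b) follows from Lemma~\ref{step}.
\end{proof}

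\section{Partition functions as Pad\'e remainders}\label{partition}

We prove (c) at each Motzkin path directly. The fraction $F_\bm$ is the solution
of a linear system, and both the paths and the remainders satisfy that system.

\subsection{A linear system}
Fix $\bm$ and non-zero weights $y_j$, and put $x_j=ty_j$. Let
$\eps_i=-1$, $0$ or $x_{2i-1}^{-1}$ according as $m_i-m_{i-1}=1$, $0$ or $-1$.
Given $Z_1,\dots,Z_{r+1}\in\cA((t))$, put $Z_{r+2}=0$ and
\[
V_i=(1-x_{2i-1})Z_i-Z_{i+1},\qquad E_i=Z_i+\eps_iV_i\qquad(1\le i\le r+1).
\]
The system is
\begin{equation}\label{system}
V_{i+1}=x_{2i}E_i\qquad(1\le i\le r).
\end{equation}

\begin{lemma}\label{fraction}
Every solution of \eqref{system} satisfies $Z_1=F_\bm V_1$.
\end{lemma}

\begin{proof}
Put $W_i=x_{2i-1}^{\,m_i-m_{i-1}}V_i$. From the definitions and \eqref{system},
\[
W_i=V_i+(1-x_{2i-1})\eps_iV_i,\qquad
\wy_{2i-1}=x_{2i-1}-\eps_{i+1}x_{2i},\qquad W_{i+1}=\wy_{2i}E_i,
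\]
the last two for $i\le r$. In the definition of $V_i$, substitute
$Z_i=E_i-\eps_iV_i$ and, if $i\le r$, $Z_{i+1}=E_{i+1}-\eps_{i+1}x_{2i}E_i$.
With $E_{r+2}=0$, this gives
\[
(1-\wy_{2i-1})E_i-E_{i+1}=W_i\qquad(1\le i\le r+1).
\]
By descending induction, $E_i=J_iW_i$. Since $m_1-m_0=1$, we obtain
$Z_1=V_1+E_1=(1+J_1x_1)V_1$.
\end{proof}

\subsection{The paths}

\begin{lemma}\label{paths}
Let $Z_v$ be the partition function of paths on $\Gamma_\bm$ from $v$ to the
root. Then $Z_1,\dots,Z_{r+1}$ solve \eqref{system}, with $V_1=1$.
\end{lemma}

\begin{proof}
Let $U_i$ count the paths from $i$ to the root that do not begin with an ascent.
Thus $U_1=1$ counts the empty path. Removing the first step gives
\begin{align*}
Z_i&=U_i+Z_{\bar\imath}+Z_{i+1}, & Z_{\bar\imath}&=x_{2i-1}Z_i
&&\text{if }\pi(i)=i,\\
Z_i&=U_i+Z_{\bar\imath}, & Z_{\bar\imath}&=x_{2i-1}Z_i+Z_{i+1}
&&\text{if }\pi(i)=\bar\imath .
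\end{align*}
In both cases $U_i=V_i$. Summing over the descents from $i+1$, we find that
$V_{i+1}$ equals $x_{2i}(Z_i-V_i)$, $x_{2i}Z_i$ or
$x_{2i}Z_i+x_{2i}x_{2i-1}^{-1}V_i$, according as $m_i-m_{i-1}=1$, $0$ or $-1$.
This is \eqref{system}.
\end{proof}

\subsection{The remainders}
For a regular sequence $R$ and $0\le i\le r+1$, put
\[
S_{i,n}=\sum_{k\ge n}t^k(P_{i,n}R)_k,\qquad \sigma_{i,n}=C_{i,n}^{-1}S_{i,n}.
\]
Thus $S_{0,n}=\sum_{k\ge n}t^kR_k$, and $S_{r+1,n}=0$ by \eqref{top}. Apply
\eqref{key} to $R$, multiply the $k$-th term by $t^k$, and sum over $k>n$. Since
$(P_{i,n}R)_n=0$ for $i\ge1$, we get
\begin{equation}\label{keyS}
S_{i,q}=S_{i-1,n+1}-tC_{i,q}\sigma_{i-1,n}\qquad(1\le i\le r+1;\ q=n,\ n+1).
\end{equation}
Subtract the two cases, once as they stand, and once after multiplying on the
left by $C_{i,q}^{-1}$ and lowering $n$ by one. By \eqref{K}, for $1\le i\le r$,
\begin{equation}\label{diff}
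S_{i,n}-S_{i,n+1}=tC_{i+1,n}K_{i,n}\sigma_{i-1,n},\qquad
\sigma_{i,n-1}-\sigma_{i,n}=K_{i,n}\sigma_{i-1,n}.
\end{equation}

\begin{lemma}\label{remainders}
Let $R$ be regular, let $\bm$ be any Motzkin path, and take the weights
$Y(\bm)$. Then $Z_{i+1}=S_{i,n_i}$ $(0\le i\le r+1)$ solves \eqref{system}, with
$V_1=t^{m_1}R_{m_1}$.
\end{lemma}

\begin{proof}
Fix $0\le i\le r$ and write $n=n_i$, $q=n_{i+1}$. Then
$x_{2i+1}=tC_{i+1,q}C_{i,n}^{-1}$ and
$V_{i+1}=S_{i,n}-tC_{i+1,q}\sigma_{i,n}-S_{i+1,q}$. Eliminate $S_{i+1,q}$ by
\eqref{keyS}, used with $\min(n,q)$ in place of $n$:
\begin{align*}
V_{i+1}&=S_{i,n}-S_{i,n+1}, & E_{i+1}&=S_{i,q} &&\text{if } q=n,\ n+1,\\
V_{i+1}&=tC_{i+1,q}(\sigma_{i,n-1}-\sigma_{i,n}), & E_{i+1}&=C_{i,n}\sigma_{i,q}
&&\text{if } q=n-1.
\end{align*}
For $i=0$ we have $n=m_1$ and $q=n+1$, so $V_1=t^{m_1}R_{m_1}$. For
$1\le i\le r$, these formulas and \eqref{diff} give, in all cases,
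\[
V_{i+1}=tC_{i+1,\min(n_i,n_{i+1})}K_{i,n_i}\,\sigma_{i-1,n_i},\qquad
E_i=C_{i-1,\max(n_{i-1},n_i)}\,\sigma_{i-1,n_i}.
\]
By \eqref{Y}, $V_{i+1}=tY_{2i}(\bm)E_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
For any regular sequence with the weights $Y(\bm)$, Lemmas~\ref{fraction} and
\ref{remainders} give $S_{0,m_1}=F_\bm\,t^{m_1}R_{m_1}$. This is \eqref{series}.
By Lemmas~\ref{fraction} and \ref{paths}, $F_\bm$ is the partition function on
$\Gamma_\bm$. Each of its coefficients is therefore a finite sum of Laurent
monomials in the weights.
\end{proof}

\begin{remark}
We have $y_1(\bm)=R_{m_1+1}R_{m_1}^{-1}$. So \eqref{series} gives
$F_\bm=F_{\mu_i\bm}$ for $i>1$, and $F_\bm=1+tF_{\mu_1\bm}\,y_1(\bm)$. Thus
\cite[Theorem 3.10]{DK}, with which the original proof begins, is here a
consequence.
\end{remark}

\begin{remark}
In \cite{DK}, $(-1)^iC_{i,n}$ is introduced as the $(1,1)$ quasi-determinant of
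$H_{i+1,n}$ with its first column replaced by $(0,\dots,0,1)^T$. The row
operation that defines $P_{i,n}$ evaluates this as the coefficient of $t^i$ in
$P_{i,n}$. By Lemma~\ref{keylemma}, that definition agrees with \eqref{CD}.
\end{remark}

\section{Generic weights}\label{generic}

It remains to prove the first sentence of Theorem~\ref{main}. Let $\Bbbk$ be a
commutative field of characteristic zero. The free skew field $\cA$ is the
universal field of fractions of $\Bbbk\langle y_1,\dots,y_{2r+1}\rangle$
\cite[Chapter 4]{Co}. We use only the following case of its defining property.
Every specialization $y_j\mapsto\eta_j\in\Bbbk$ extends to a homomorphism
$\mathcal O\to\Bbbk$ on a subring $\mathcal O\subset\cA$ in which each element
with non-zero image is a unit. By Gaussian elimination, a square matrix over
$\mathcal O$ with invertible image is then invertible.

Changing $R_0$ multiplies the whole sequence on the right by a non-zero
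constant, so we may take $R_0=1$. Consider the rational sequence
\[
\rho_k=\frac1{r+1}\sum_{j=1}^{r+1}j^k\qquad(k\in\Z).
\]
It is annihilated by $\prod_j(1-jt)$. Its matrix $H_{i,n}$ is
$\frac1{r+1}\sum_jj^{n+i+1}v_jv_j^T$, with $v_j=(j^{-1},\dots,j^{-i})^T$, and
this is positive definite for $i\le r+1$. So $\rho$ is regular. Let $\eta_j\ne0$
be its weights $Y_j(\bzero)$, and specialize $y_j\mapsto\eta_j$.

By \eqref{flatrec}, every $R_k$ is a Laurent polynomial in the $y_j$, and so
lies in $\mathcal O$. For $k\ge0$ its image is $\rho_k$, by \eqref{series}
applied to $\rho$. By \eqref{unique} with $i=n=r+1$, the image of $p_{r+1}$ is
then $\prod_j(1-jt)$. Running the recursion backwards shows that
$R_k\mapsto\rho_k$ for all $k\in\Z$. Each matrix in \eqref{H} therefore has an
invertible image, and is invertible. This completes the proof of
Theorem~\ref{main}.\qed

\section{Conclusion}

The path models of \cite{DK} all describe one Pad\'e table. A Motzkin path
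selects the entry $(i,m_i+1)$ in each degree $i$. The odd weights are the ratios
of the top coefficients of the selected denominators, up to sign, and the
partition functions are the selected remainders, up to a common factor. A
mutation moves one entry by one step. Lemmas~\ref{step} and \ref{remainders}
require only a regular sequence, and they also hold for Motzkin paths with
negative entries. They therefore apply directly when the sequence is given
first and the weights are to be found.

\begin{thebibliography}{99}

\bibitem{Co} P.~M. Cohn, \emph{Skew Fields: Theory of General Division Rings},
Cambridge University Press, 1995.

\bibitem{DF} P. Di Francesco, \emph{Discrete integrable systems, positivity, and
continued fraction rearrangements}, {\tt arXiv:1009.1911}.

\bibitem{DK0} P. Di Francesco and R. Kedem, \emph{Q-systems, heaps, paths and
cluster positivity}, Comm. Math. Phys. {\bf 293} (2010) 727--802.
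{\tt arXiv:0811.3027}.

\bibitem{DK} P. Di Francesco and R. Kedem, \emph{Noncommutative integrability,
paths and quasi-determinants}, {\tt arXiv:1006.4774}. Numbers refer to the
version of June 2010.

\bibitem{Do} A. Doliwa, \emph{Non-commutative Hermite--Pad\'e approximation and
integrability}, {\tt arXiv:2202.00782}.

\bibitem{Fl} P. Flajolet, \emph{Combinatorial aspects of continued fractions},
Discrete Math. {\bf 32} (1980) 125--161.

\bibitem{Fr} G. Frobenius, \emph{Ueber Relationen zwischen den
N\"aherungsbr\"uchen von Potenzreihen}, J. Reine Angew. Math. {\bf 90} (1881)
1--17.

\bibitem{Ge} M. Gekhtman, \emph{Inverse moment problem for non-Abelian Coxeter
double Bruhat cells}, Methods Funct. Anal. Topology {\bf 22} (2016) 117--136.
{\tt arXiv:1609.01555}.

\bibitem{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Generalized
B\"acklund--Darboux transformations for Coxeter--Toda flows from a cluster
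algebra perspective}, Acta Math. {\bf 206} (2011) 245--310.
{\tt arXiv:0906.1364}.

\bibitem{GGRW} I. Gelfand, S. Gelfand, V. Retakh and R.~L. Wilson,
\emph{Quasideterminants}, Adv. Math. {\bf 193} (2005) 56--141.

\bibitem{GKLLRT} I. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. Retakh and
J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. {\bf 112}
(1995) 218--348.

\bibitem{Ka} S. Kamioka, \emph{Laurent biorthogonal polynomials, $q$-Narayana
polynomials and domino tilings of the Aztec diamonds}, J. Combin. Theory Ser. A
{\bf 123} (2014) 14--29. {\tt arXiv:1309.0268}.

\bibitem{Li} S.-H. Li, \emph{Matrix orthogonal polynomials, non-abelian Toda
lattice and B\"acklund transformation}, {\tt arXiv:2109.00671}.

\bibitem{Vi} G. Viennot, \emph{Une th\'eorie combinatoire des polyn\^omes
orthogonaux g\'en\'eraux}, lecture notes, Universit\'e du Qu\'ebec \`a
Montr\'eal, 1983.

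\bibitem{Wy} P. Wynn, \emph{Continued fractions whose coefficients obey a
non-commutative law of multiplication}, Arch. Rational Mech. Anal. {\bf 12}
(1963) 273--312.

\end{thebibliography}
\end{document}
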